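\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\IB}{\mathbb{B}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\Ex}{\operatorname{\mathbb{E}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\TV}{\operatorname{TV}}

\begin{document}
\title{Masking Metastability Takes Many Clock Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A storage element that samples an asynchronous signal may become metastable.
A circuit contains metastability if its output is stable whenever the stable
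inputs determine it. For combinational logic this is hazard-freeness, and its
cost can be exponential (Ikenmeyer et al., JACM'19). Masking registers escape
that lower bound: given $\BO(N)$ clock cycles, they contain metastability for
every circuit on $N$ inputs at a factor $\BO(N)$ in size (Friedrichs et al.,
TC'18). Would a few clock cycles do as well?
We prove that polynomially many are necessary. We give an explicit function with
circuits of linear size for which containment in $r$ cycles takes
$2^{\Omega(N/r^{25})}$ gates, up to a polynomial factor and at any depth.
Conversely, an overhead of $2^{\BO(N\log r/r)}$ times a polynomial always
suffices. The lower bound extends to circuits behind analog-to-digital converters
and to analog circuits of bounded gain.
\end{abstract}

\section{Introduction}\label{sec:intro}

Whenever a digital circuit samples a signal that is not synchronous to its clock,
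the sampling element may get stuck between $0$ and $1$. Marino showed that no
design avoids this~\cite{marino}. The usual remedy is to wait until the element
has probably settled. Metastability-containing circuits compute on the unsettled
values instead, in order to save this time and to obtain a deterministic
guarantee. In this work we show that, in general, small circuits of this kind
have to wait as well.

\subsection{Hazard-free Circuits}

Let $\IB=\{0,1\}$ be the \emph{stable} values and $\IT=\{0,1,\mfu\}$. Circuits
consist of binary \texttt{and} and \texttt{or} gates, \texttt{not} gates, and
constants. They are evaluated in Kleene logic: with the order $0<\mfu<1$,
\texttt{and} is the minimum, \texttt{or} is the maximum, and \texttt{not}
reverses the order. The \emph{size} of a circuit is its number of
gates.\footnote{Other gates of bounded fan-in change the size by a constant
factor, as each has a hazard-free implementation~\cite{huffman}.}

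\begin{definition}[Hazard-free Extension]
A \emph{resolution} of $x\in\IT^N$ is obtained by replacing each $\mfu$ by $0$ or
$1$. For $f\colon\IB^N\to\IB$, let $f_\mfu(x)=b$ if $f$ equals $b\in\IB$ on all
resolutions of $x$, and $f_\mfu(x)=\mfu$ otherwise. A circuit for $f$ is
\emph{hazard-free} if it computes $f_\mfu$.
\end{definition}

Ikenmeyer et al.~\cite{ikenmeyer} proved that hazard-free circuits can be
exponentially larger than ordinary ones. There have been two responses. One is to
restrict the function, as Bund, Lenzen, and Medina do for transducers with few
states~\cite{transducers}. The other is to use stronger hardware.

\subsection{Masking Registers}

We use the model of Friedrichs, F\"ugger, and Lenzen~\cite{ffl}.

\begin{definition}[Clocked Circuit]\label{def:clocked}
A \emph{clocked circuit} consists of registers with states in $\IT$ and a
combinational circuit, whose size is the size of the clocked circuit. In each
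\emph{round} (clock cycle), the registers are read, the combinational circuit is
evaluated, and its results are written to the non-input registers. A $\mfu$ that
is written may or may not resolve. Each register has one of the following types.
\begin{enumerate}
\item[(i)] A \emph{simple} register is read as its state.
\item[(ii)] A \emph{mask-$b$} register, $b\in\IB$, is read as its state if this
is stable. In state $\mfu$, it is either read as $b$ and stays in state $\mfu$,
or it is read as $\mfu$ and moves to state $1-b$.
\end{enumerate}
The circuit \emph{contains $f$ in $r$ rounds} if, for every input $x\in\IT^N$
with $f_\mfu(x)\in\IB$, the output register holds $f_\mfu(x)$ after $r$ rounds of
every execution.
\end{definition}

A masking input register is read as $\mfu$ at most once. Hence, among $2N+1$
rounds, a majority see no $\mfu$ at all, and a majority vote over the values of
$f$ on these readings contains $f$. This construction from~\cite{ffl} removes the
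exponential gap for all functions at once. Its price is a number of clock cycles
that is linear in $N$, although the purpose of containment is to save time. So we
ask:
\begin{quote}
\emph{How many clock cycles are needed to contain metastability with polynomial
overhead?}
\end{quote}
To our knowledge, no superpolynomial size bound was known even for three rounds.

\subsection{Our Contribution}

We show that the answer is $N^{\Theta(1)}$.

\begin{theorem}\label{thm:main}
There are a constant $c>0$ and, for all large $N$, an explicit function
$f_N\colon\IB^N\to\IB$ with the following properties.
\begin{enumerate}
\item[(i)] $f_N$ is the parity of $\BO(N)$ functions of $\BO(1)$ variables each.
In particular, it has circuits of size $\BO(N)$ and depth $\BO(\log N)$.
\item[(ii)] For every $r\ge1$, every clocked circuit that contains $f_N$ in $r$
rounds has size at least
\[
\frac{c}{rN}\cdot 2^{cN/r^{25}}.
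\]
\end{enumerate}
\end{theorem}

The theorem puts no restriction on the depth of the logic or on the number and
types of registers. Together with a simple extension of the construction
from~\cite{ffl}, it shows that the exponent of the optimal size is linear in $N$
and decreases polynomially with $r$.

\begin{corollary}\label{cor:tradeoff}
For $3\le r\le N^{1/26}$, the smallest clocked circuit that contains $f_N$ in $r$
rounds has size
\[
\text{at least }\ 2^{\Omega(N/r^{25})}\qquad\text{and at most }\ 2^{\BO(N\log r/r)}.
\]
Polynomial size requires $r=\Omega\bigl((N/\log N)^{1/25}\bigr)$ and is attained
for $r=2N+1$.
\end{corollary}

We have not optimized the constant $25$, and we do not determine the true power
of $r$.

The proof views a masking register as a real number that $r$ rounds measure up to
an error of $1/r$. The hard function asks for a parity that can be computed only
after cutting many circles open, and each cut has a small chance of falling into
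a measurement error. The difficulty is that this chance is only about $1/r$ per
circle, while the circuit has exponentially many gates with which to repair the
damage bit by bit. We therefore need a measure of progress that can be restored
\emph{exactly} after each gate.

\subsubsection*{Application}
The argument uses only one property of masking registers, so it carries over to
other hardware. If $N$ analog signals are digitized and processed by combinational
logic of polynomial size, then converters of $\Theta(\log N)$ bits are necessary
and sufficient to contain $f_N$, although one ideal comparator per signal would
do (Corollary~\ref{cor:adc}). Circuits of arbitrary continuous gates obey the
same kind of bound as in Theorem~\ref{thm:main}, with their gain in place of $r$
(Corollary~\ref{cor:analog}).

\subsubsection*{Organization of this article}
Section~\ref{sec:related} covers related work. Section~\ref{subsec:classic}
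explains why the known lower bound breaks down, Section~\ref{subsec:function}
defines $f_N$, and Section~\ref{subsec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:analog} treats converters and analog gates, and
Section~\ref{sec:upper} gives the upper bound.

\section{Related Work}\label{sec:related}

\subsubsection*{Metastability-containing Circuits}
Friedrichs et al.~\cite{ffl} showed that clocked circuits with simple registers
can be unrolled, whereas with masking registers each further round makes more
specifications computable. Efficient combinational solutions are known for
sorting~\cite{sorting} and for transducers~\cite{transducers}. Masking registers
are used for addition under uncertainty in~\cite{codes}, and masking latches have
been designed for voltage droop correction~\cite{latch}.

\subsubsection*{Complexity of Hazard-free Circuits}
Every function has a hazard-free circuit~\cite{huffman}, even one of size
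$\BO(2^N/N)$~\cite{jukna}. The superpolynomial lower bounds
of~\cite{ikenmeyer,jukna} are imported from monotone complexity, where the
largest explicit bound that we know of in the literature is
$2^{\Omega(\sqrt N)}$~\cite{sheshadri}. Ikenmeyer et al.~\cite{ikenmeyer} point
out that masking registers break this connection. Our use of rectangles
corresponds to the Karchmer--Wigderson game for hazard-free computation of
Ikenmeyer, Komarath, and Saurabh~\cite{iks}.

\subsubsection*{Lower Bound Techniques}
Our function is built on Tseitin's parity constraints on an
expander~\cite{tseitin,urquhart}. Pairs of inputs that violate a single
constraint were used for monotone lower bounds by G\"o\"os and
Pitassi~\cite{gp}. Discarding a few inputs at each gate goes back to
Razborov~\cite{razborov} and Haken~\cite{haken}. We follow the formulation by
deleted rows and columns in~\cite{ggks,sokolov}. The lifting theorem
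of~\cite{ggks} replaces each variable by a large gadget that is hard on its own.
Here each gadget is a circle, which is easy with probability $1-\BO(1/r)$, as in
the odd cycle game~\cite{fko}.

Our main combinatorial tool, Lemma~\ref{lem:close}, is closest to the removal
lemma of Friedgut and Regev for product graphs~\cite{fr}, whose bounds do not
reach the exponentially small densities that we need. Our proof combines two
ideas from elsewhere. One is the convexity of entropy along entropic
interpolations~\cite{leonard}. The other is the use of rank to bound the Sperner
capacity of a directed cycle~\cite{cfgls,blokhuis}.

\section{A Lower Bound for Circuits with Masking Registers}\label{sec:lower}

We first replace registers by measurements of real numbers. We then define the
hard function, starting from an example with a single edge, and finally prove the
lower bound.

\subsection{The Classic Argument}\label{subsec:classic}

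The lower bound for monotone functions compares an accepted input from
$\{1,\mfu\}^N$ with a rejected input from $\{0,\mfu\}^N$. It relies on the fact
that a combinational circuit cannot tell two unstable bits apart. Now read a
mask-$0$ register three times. The only history with a $\mfu$ that does not
contradict a stable $1$ is $\mfu11$, and the only one that does not contradict a
stable $0$ is $00\mfu$. These two histories contradict each other in the second
round. So the circuit learns something about \emph{when} a register settles, and
the reduction to monotone circuits fails. We model this time by a real number.

\begin{definition}[Sensor Circuit]
The \emph{shadow} $\hat x\in\IT^N$ of $x\in[0,1]^N$ is obtained by replacing all
entries in $(0,1)$ by $\mfu$. A \emph{sensor of resolution $r$} is a map
$s\colon[0,1]\to\IT$ such that $s(\xi)=1$ and $s(\xi')=0$ imply
$|\xi-\xi'|\ge1/r$. A \emph{sensor circuit of resolution $r$} is a combinational
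circuit in which every input is such a sensor, applied to one coordinate of $x$.
It \emph{contains} $f$ if it outputs $f_\mfu(\hat x)$ whenever this value is
stable.
\end{definition}

\begin{lemma}\label{lem:unroll}
If a clocked circuit of size $S$ contains $f$ in $r$ rounds, then a sensor circuit
of resolution $r$ and size at most $rS$ contains $f$.
\end{lemma}
\begin{proof}
Given $x$, we choose one execution on input $\hat x$. A simple input register $i$
is always read as $\hat x_i$. A mask-$0$ input register $i$ is read in round $j$
as $0$ if $x_i\le1-j/r$, as $1$ if $x_i>1-(j-1)/r$ or $x_i=1$, and as $\mfu$
otherwise. The history is $0^r$ for $x_i=0$, it is $1^r$ for $x_i=1$, and it has
the form $0\cdots0\mfu1\cdots1$ in between. So it is legal, and each reading is a
sensor of resolution $r$. Mask-$1$ registers are symmetric. All other registers
keep exactly what is written to them and are read as their state, which
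Definition~\ref{def:clocked} permits. Their initial states are constant sensors.
Unrolling the $r$ rounds gives the sensor circuit.
\end{proof}

\subsection{A Suitable Hard Function}\label{subsec:function}

\subsubsection*{Intuition}
Let $\theta$ be a point on a circle of length $2K$, and let $\tau_1,\tau_2$ be
bits. We are given rough values of
\[
\theta\bmod K,\qquad \theta+K\tau_1\bmod 2K,\qquad -\theta+K\tau_2\bmod 2K,
\]
and want $\tau_1\oplus\tau_2$. We can guess one of the two candidates for
$\theta$ and decode both bits. A wrong guess flips both, so it does no harm. But
the guess cannot depend continuously on $\theta\bmod K$. It has to jump at some
cut point, and near this point it is unstable. With resolution $r$, about $r$
different cut points are available, and each value of $\theta$ spoils only a
few. We now place one such circle on every edge of an expander. If there are many
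more than $r$ edges, every choice of cut points is likely to be spoiled somewhere.

\subsubsection*{The function}
Fix an explicit family of loopless multigraphs $(V,E)$ with maximum degree at most
a constant $\Delta$ such that
\begin{equation}\label{eq:expansion}
\text{at least $|U|$ edges leave every $U\subseteq V$ with $|U|\le|V|/2$.}
\end{equation}
For instance, take the Margulis--Gabber--Galil expanders~\cite{hlw}, delete loops,
and repeat each edge a constant number of times. Write $n=|V|$ and $m=|E|$, so
$n/2\le m\le\Delta n/2$. Orient the edges arbitrarily. For a vector $\theta$
indexed by $E$, let $\dv\theta(v)$ be the sum of $\theta_e$ over the edges entering
$v$ minus the sum over the edges leaving $v$. Set $K=2(\Delta+1)$.

For even $M\ge4$, encode $\IZ_M$ by the words
$0\cdots0,\ 10\cdots0,\ \dots,\ 1\cdots1,\ 01\cdots1,\ \dots,\ 0\cdots01$ of
length $M/2$. Cyclically consecutive codewords differ in one bit. All other words
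are decoded as $0$.

\begin{definition}[The Function $f_N$]
The input has one block for each edge $e$, encoding
$\alpha_e\in\{0,\dots,K-1\}$, and one block for each vertex $v$, encoding
$\beta_v\in\IZ_{2K}$. Let $c_v=0$ if $\beta_v-\dv\alpha(v)$ has distance less than
$K/2$ from $0$ in $\IZ_{2K}$, and $c_v=1$ otherwise. The function value is
$\bigoplus_{v\in V}c_v$.
\end{definition}

There are $mK/2+nK$ input bits. For general $N$ we take the largest graph that
fits and add unused inputs, which we fix to $0$. Thus $N=\Theta(m)$, and
Theorem~\ref{thm:main}(i) holds.

\subsubsection*{The hard inputs}
Let $\gamma_M\colon\IR/M\IZ\to[0,1]^{M/2}$ interpolate linearly between consecutive
codewords. Its coordinates are $1$-Lipschitz, and the resolutions of the shadow of
$\gamma_M(\xi)$ are the codewords of $\lfloor\xi\rfloor$ and $\lceil\xi\rceil$.
For $\theta\in(\IR/2K\IZ)^E$ and $\tau\in\IB^V$, let $X(\theta,\tau)\in[0,1]^N$
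have the blocks
\[
\gamma_K(\theta_e\bmod K)\ \text{ for }e\in E,\qquad
\gamma_{2K}\bigl(\dv\theta(v)+K\tau_v\bigr)\ \text{ for }v\in V.
\]
For $z\in\IB^E$, let $(\partial z)_v$ be the parity of $z$ on the edges incident
with $v$. Directly from the definition,
\begin{equation}\label{eq:flip}
X(\theta+Kz,\tau)=X(\theta,\tau\oplus\partial z).
\end{equation}

\begin{lemma}\label{lem:value}
On every resolution of the shadow of $X(\theta,\tau)$, the function $f_N$ equals
$\bigoplus_v\tau_v$.
\end{lemma}
\begin{proof}
Modulo $2K$ we have $\alpha_e=\theta_e+Kz_e+\varepsilon_e$ and
$\beta_v=\dv\theta(v)+K\tau_v+\varepsilon_v$, with $z\in\IB^E$ and all
$|\varepsilon_e|,|\varepsilon_v|<1$. So $\beta_v-\dv\alpha(v)$ has distance less
than $\Delta+1=K/2$ from $K(\tau\oplus\partial z)_v$. Hence
$c_v=(\tau\oplus\partial z)_v$, and $\partial z$ has even parity.
\end{proof}

\subsection{Proving the Main Result}\label{subsec:proof}

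By Lemma~\ref{lem:unroll}, the following statement implies
Theorem~\ref{thm:main}(ii).

\begin{theorem}\label{thm:sensor}
For some constant $c>0$ and all integers $r\ge1$, every sensor circuit of
resolution $r$ that contains $f_N$ has size at least $(c/N)\,2^{cN/r^{25}}$.
\end{theorem}

Let $L=L_0r$, where $L_0>2K\Delta$ is a sufficiently large even constant that
depends only on $\Delta$. Set
\[
\ell=m/L^{25},\qquad t=\lfloor m/L^{22}\rfloor.
\]
If $\ell<1$, the claimed bound is below $1$ for small $c$, so we assume $\ell\ge1$.
Entropy $H$ and mutual information $I$ use natural logarithms. We write
$h(q)\le q\ln(e/q)$ for the binary entropy and $\TV$ for total variation distance.

\subsubsection*{Rows and columns}
We identify $a\in\IZ_L^E$ with $\theta=(2K/L)a$. By~\eqref{eq:flip}, $X(a,\tau)$
depends only on the class of $a$ in the group
\[
\IG=\IZ_L^E\big/\{(L/2)z \mid z\in\IB^E,\ \partial z=0\}.
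\]
The \emph{density} of a subset of $\IG$ is its size divided by $|\IG|$. We denote
unit vectors by $1_v$ and $1_e$, and fix a vertex $o$. \emph{Row} $a\in\IG$ stands
for the input $X(a,1_o)$, and \emph{column} $b\in\IG$ for the input $X(b,0)$. By
Lemma~\ref{lem:value}, the circuit must output $1$ on all rows and $0$ on all
columns.

For $v\in V$, let $\sigma_v\in\IG$ be the class of $(L/2)z$, where $z$ indicates a
path from $o$ to $v$. It does not depend on the path. We have $2\sigma_v=0$, and
$\sigma_v+\sigma_{v'}=(L/2)1_e$ if the edge $e$ joins $v$ and $v'$. For
$J\subseteq E$, let $D_J$ be the set of vectors in $\{-1,0,1\}^E$ that vanish
outside $J$.

\begin{lemma}\label{lem:defect}
If $b\in a+\sigma_v+D_E$, then the inputs of row $a$ and column $b$ differ by less
than $1/r$ in every coordinate outside the block of $v$.
\end{lemma}
\begin{proof}
By~\eqref{eq:flip}, $X(a,1_o)=X(a+\sigma_v,1_v)$, which agrees with
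$X(a+\sigma_v,0)$ outside the block of $v$. Adding a vector of $D_E$ changes each
coordinate by at most $2K\Delta/L<1/r$.
\end{proof}

We call such a vertex $v$ a \emph{defect} of the pair $(a,b)$. Our measure of
progress counts the defects that one row or column has in a rectangle. We require
the small displacements for the different defects to agree outside a set of $t$
edges.

\begin{definition}[Width]
Let $A,B\subseteq\IG$. The \emph{degree} of $a\in A$ in the rectangle $A\times B$
is the maximum of
\[
\bigl|\{v\in V \mid a+d+\sigma_v\in B+D_J\}\bigr|
\]
over all $J\subseteq E$ with $|J|\le t$ and all $d\in D_{E\setminus J}$. The
degree of $b\in B$ is defined in the same way, with $A$ and $B$ exchanged. The
\emph{width} of $A\times B$ is the largest degree, or $0$ if the rectangle is
empty.
\end{definition}

Deleting rows or columns cannot increase the width. If a rectangle is covered by
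two others, then its width is at most the sum of theirs. Indeed, each counted
vertex is witnessed by a pair in one of the two, where it is counted for the same
$J$ and $d$.

\subsubsection*{Main stepping stone}
A gate can thus double the width. The next theorem undoes the doubling at an
exponentially small cost.

\begin{theorem}\label{thm:step}
If $A\times B$ has width at most $n/2$, then deleting a total of at most
$2(n+1)e^{-\ell}|\IG|$ rows and columns leaves a rectangle of width at most $n/4$.
\end{theorem}

The proof shows that many rows of degree above $n/4$ would force a column of
degree above $n/2$. It takes a pair with a defect and moves the defect to most
other vertices by perturbing the row. This needs room, for if the displacement of
the pair is already $\pm1$ on an edge, a perturbation there may take it out of
$D_E$. Accordingly, we use two tools. The first finds pairs whose displacement is
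zero on almost all edges, and the second moves the defect.

\subsubsection*{Close pairs}
The first tool is independent of the graph and holds in every dimension $k\ge1$.
A \emph{matching} is a set of pairs with distinct first entries and distinct second
entries.

\begin{lemma}\label{lem:close}
Let $\lambda=L^{-21}$ and $A,B\subseteq\IZ_L^k$. Suppose that $A\times B$ contains
a matching of at least $e^{-\lambda k}L^k$ pairs $(a,b)$ with
$b-a\in\{-1,0,1\}^k$. Then there are $a\in A$ and $b\in B$ such that
$b-a\in\{-1,0,1\}^k$ has at most $k/L^3$ nonzero entries.
\end{lemma}

We turn the matching into a large nonzero minor of a matrix, and then count the
roots of this minor. We begin with an inequality for a single coordinate.

\begin{lemma}\label{lem:single}
Let $0<\eta<1$ and $\varphi,\psi\colon\IZ_L\to\IR_{\ge0}$. Suppose that
$(a,x,y)\in\IZ_L\times\IB\times\IB$ has probability
$\varphi(a)\eta^{x+y}\psi(b)$, where $b=a+x+y$. With
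$I_0=I(x;y\mid a)+I(x;y\mid b)$, we have
\[
\Pr[x\ne y]\le 2L\eta+2L^2\sqrt{2I_0}.
\]
\end{lemma}
\begin{proof}
For $i\in\IZ_L$, let $P_i=\varphi(i)\psi(i)$, $Q_i=\eta\varphi(i)\psi(i+1)$, and
$R_i=\eta^2\varphi(i)\psi(i+2)$. Then $\Pr[x\ne y]=2\sum_iQ_i$. On the events
$a=i$ and $b=i+1$, the four values of $(x,y)$ have the masses
\[
\begin{pmatrix}P_i&Q_i\\Q_i&R_i\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}P_{i+1}&Q_i\\Q_i&R_{i-1}\end{pmatrix},
\]
respectively.

Consider any distribution $T$ on $\IB^2$ with mutual information $\iota$, and let
$T'$ be the product of its marginals. With entrywise square roots,
$\|\sqrt T-\sqrt{T'}\|_F^2\le\iota$, by the standard comparison of Hellinger
distance and relative entropy. As $\sqrt{T'}$ has rank one, the singular values of
$\sqrt T$ are at most $1$ and $\sqrt\iota$. So $|\det\sqrt T|\le\sqrt\iota$. We
apply this to the tables above, normalized, and use Jensen's inequality. For
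\[
\delta_i=\bigl|\sqrt{P_iR_i}-Q_i\bigr|+\bigl|\sqrt{P_{i+1}R_{i-1}}-Q_i\bigr|
\]
this gives
$\delta:=\sum_i\delta_i\le\sqrt{I(x;y\mid a)}+\sqrt{I(x;y\mid b)}\le\sqrt{2I_0}$.

The definitions yield
$\sqrt{P_iR_i}\sqrt{P_{i+1}R_{i-1}}=Q_i\sqrt{Q_{i-1}Q_{i+1}}$. If $Q_i>\delta_i$,
the left side is at least $Q_i(Q_i-\delta_i)$. So in every case
\[
\tfrac12(Q_{i-1}+Q_{i+1})\ge\sqrt{Q_{i-1}Q_{i+1}}\ge Q_i-\delta_i.
\]
Thus the differences $Q_{i+1}-Q_i$ decrease by at most $2\delta$ in total around
the cycle. They sum to zero, so each has absolute value at most $2\delta$. Hence
$Q_i\le\min_jQ_j+L\delta$ for all $i$. Finally, $\min_jQ_j\le\eta$, because either
some $Q_j$ vanishes, or $\prod_jQ_j/P_j=\eta^L$ and some $Q_j\le\eta P_j$.
\end{proof}

Let $\eta=L^{-10}$, and let $C$ be the $L\times L$ permutation matrix with
$C_{i,i+1}=1$. Define
\[
M(s)=(\mathrm{Id}+sC+\eta^2C^2)^{\otimes k}.
\]
Its entry at $(a,b)$ is zero unless $b-a\in\{0,1,2\}^k$. In that case it is a
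monomial in $s$ whose degree is the number of ones in $b-a$.

\begin{lemma}\label{lem:rank}
Suppose that $A\times B$ contains a matching of at least $e^{-\lambda k}L^k$ pairs
with $b-a\in\{0,1,2\}^k$. Then the $A\times B$ submatrix of $M(2\eta)$ has rank at
least $e^{-\kappa k}L^k$, where $\kappa=L^{-7}/2$.
\end{lemma}
\begin{proof}
\emph{A distribution of product form.}
For $(a,x,y)\in\IZ_L^k\times\IB^k\times\IB^k$, write $p=a+x$ and $b=a+x+y$. Let
$\Omega$ be the set of triples with $a\in A$ and $b\in B$. Among all distributions
on $\Omega$, let $\pi$ maximize
\[
\Psi=H(a,x,y)+w\bigl(H(a)+H(b)\bigr)+\Ex\bigl[|x|+|y|\bigr]\ln\eta,
\qquad w=\frac{\ln(4L/\eta^2)}{\lambda},
\]
where $|x|$ is the number of ones in $x$. The uniform distribution on the matching,
with one choice of $(x,y)$ per pair, has
$\Psi\ge2wk(\ln L-\lambda)+2k\ln\eta$. Since $H(a,x,y)\le k\ln(4L)$, the maximizer
satisfies
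\begin{equation}\label{eq:dense}
H(a)+H(b)\ge2k\ln L-3\lambda k.
\end{equation}

The maximizer has full support. Otherwise, mixing in mass $\varepsilon$ on a
missing triple gains $\varepsilon\ln(1/\varepsilon)-\BO(\varepsilon)$ in the first
term and, by concavity, loses $\BO(\varepsilon)$ in the others. So all partial
derivatives of $\Psi$ at $\pi$ are equal. This says that $\pi(a,x,y)$ is
proportional to $\pi(a)^{-w}\eta^{|x|+|y|}\pi(b)^{-w}$ on $\Omega$, where $\pi(a)$
and $\pi(b)$ are the marginals. Hence there are functions $\varphi,\psi\ge0$,
vanishing on the values that do not occur in $\Omega$, such that
\begin{equation}\label{eq:product}
\pi(a,x,y)=\varphi(p-x)\,\eta^{|x|}\cdot\eta^{|y|}\,\psi(p+y)
\end{equation}
for \emph{all} triples. In particular, $x$ and $y$ are independent given $p$, and
exchanging $x$ and $y$ while keeping $a$ and $b$ preserves $\pi$.

\emph{The two steps $x$ and $y$ are nearly independent.}
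By these two properties,
\[
I(x;y\mid a)=H(y\mid a)-H(y\mid a,x)=H(x\mid a)-H(y\mid p)
=H(p)-H(a)+H(x\mid p)-H(y\mid p),
\]
where the last step uses $H(a,x)=H(p,x)$. In the same way,
$I(x;y\mid b)=H(p)-H(b)+H(y\mid p)-H(x\mid p)$. Adding and
using~\eqref{eq:dense}, we get
\begin{equation}\label{eq:info}
I(x;y\mid a)+I(x;y\mid b)=2H(p)-H(a)-H(b)\le3\lambda k.
\end{equation}

\emph{They are nearly equal.}
For a coordinate $j$, let $Z_j=(p_{-j},x_{<j},y_{<j})$, where $p_{-j}$ omits
coordinate $j$. Sum~\eqref{eq:product} over $x_{>j}$ and $y_{>j}$. This shows that,
given $Z_j$, the triple $(a_j,x_j,y_j)$ has a distribution as in
Lemma~\ref{lem:single}. Equation~\eqref{eq:product} also shows that $x_{>j}$ is
independent of $(x_j,y_j)$ given $(a_j,Z_j)$. The tuples $(a,x_{-j},y_{<j})$ and
$(a_j,Z_j,x_{>j})$ determine each other, so the chain rule gives
\[
I(x;y\mid a)=\sum_jI(x;y_j\mid a,y_{<j})
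\ge\sum_jI(x_j;y_j\mid a,x_{-j},y_{<j})
=\sum_jI(x_j;y_j\mid a_j,Z_j).
\]
Symmetrically, $I(x;y\mid b)\ge\sum_jI(x_j;y_j\mid b_j,Z_j)$. By
Lemma~\ref{lem:single}, Jensen's inequality, and~\eqref{eq:info},
\[
\frac1k\sum_j\Pr[x_j\ne y_j]\le2L\eta+2L^2\sqrt{6\lambda}\le L^{-8}.
\]
Consequently, $H(x\mid p)=H(x\mid p,y)\le H(x\oplus y)\le k\,h(L^{-8})$.

\emph{From information to rank.}
We have $H(x\mid b,y)=H(x\mid p)$ and $H(y\mid b)=H(x\mid b)$. Therefore
\[
H(a\mid b)\le H(x,y\mid b)=H(x\mid b)+H(x\mid p)=I(x;y\mid b)+2H(x\mid p).
\]
With~\eqref{eq:dense} and~\eqref{eq:info}, this gives
\[
I(a;b)\ge k\ln L-6\lambda k-2k\,h(L^{-8})\ge k\ln L-\kappa k.
\]
Consider the matrix with entries $\pi(a,b)/\sqrt{\pi(a)\pi(b)}$, indexed by the
values of positive probability. By Cauchy--Schwarz, its operator norm is at most
$1$. So its rank is at least its squared Frobenius norm, which is
\[
\Ex\frac{\pi(a,b)}{\pi(a)\pi(b)}\ge e^{I(a;b)}.
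\]
By~\eqref{eq:product}, $\pi(a,b)=\varphi(a)M(2\eta)_{ab}\psi(b)$. So this matrix
arises from the $A\times B$ submatrix of $M(2\eta)$ by deleting and scaling rows
and columns.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Translate $B$ by $(1,\dots,1)$. We then seek a pair for which
$b-a\in\{0,1,2\}^k$ has at least $k-k/L^3$ ones. By Lemma~\ref{lem:rank}, some
minor $\Theta(s)$ of $M(s)$, with rows in $A$, columns in $B$, and order
$R\ge e^{-\kappa k}L^k$, is a nonzero polynomial.

Let $\omega$ be a primitive $L$-th root of unity. The Fourier matrix diagonalizes
$M(s)$, and the eigenvalue at $\xi\in\IZ_L^k$ is
\[
\mu_\xi(s)=\prod_{j=1}^k\omega^{\xi_j}(s-s_{\xi_j}),
\qquad s_i=-(\omega^{-i}+\eta^2\omega^i).
\]
The numbers $s_i$, $i\in\IZ_L$, are distinct points of an ellipse, since $\eta<1$.
By the Cauchy--Binet formula, $\Theta$ is a linear combination, with constant
coefficients, of the products $\prod_{\xi\in T}\mu_\xi$ over the sets
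$T\subseteq\IZ_L^k$ of size $R$.

Fix $i$ and $T$. Let $n_i(\xi)$ count the entries of $\xi$ that equal $i$. For
uniform $\xi\in\IZ_L^k$ it is binomial with mean $k/L$, so
$\Ex e^{\zeta(k/L-n_i)}\le e^{\zeta^2k/(2L)}$ for $\zeta>0$. By Jensen's inequality
and $|T|\ge e^{-\kappa k}L^k$,
\[
\zeta\,\Ex_{\xi\in T}\bigl[k/L-n_i(\xi)\bigr]\le\kappa k+\zeta^2k/(2L).
\]
With $\zeta=\sqrt{2L\kappa}=L^{-3}$, we obtain
$\sum_{\xi\in T}n_i(\xi)\ge R(k/L)(1-L^{-3})$. As this holds for every $T$, each
$s_i$ is a root of $\Theta$ of at least this multiplicity. Summing over $i$ gives
$\deg\Theta\ge Rk(1-L^{-3})$. So some entry of the minor has degree at least
$k(1-L^{-3})$, and its position is the desired pair.
\end{proof}

\subsubsection*{Moving the defect}
We return to the group $\IG$. The second tool says that a dense set of rows is
nearly invariant under the shifts $\sigma_v+\sigma_{v'}$, up to a perturbation on
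$t$ edges. Each row may forbid perturbations on a small set of edges.

\begin{lemma}\label{lem:move}
Let $A\subseteq\IG$ have density at least $e^{-\ell}$. For each $a\in A$, let
$F(a)\subseteq E$ have size at most $\rho m$, where $\rho=2L^{-3}$. Then there is
$J\subseteq E$ with $|J|\le t$ such that, for independent uniform $a\in A$ and
$v,v'\in V$,
\[
\Pr\bigl[(a+\sigma_v+\sigma_{v'}+D_{J\setminus F(a)})\cap A=\emptyset\bigr]\le1/8.
\]
\end{lemma}
\begin{proof}
Let $a\in A$ and $x\in\IB^E$ be uniform and independent, and write $F=F(a)$. For
$J\subseteq E$, define
\[
Y_J=a+\sum_{e\in J\setminus F}x_e1_e\in\IG,\qquad \Phi(J)=H(Y_J\mid F\cap J).
\]
Then $\Phi(\emptyset)\ge\ln|\IG|-\ell$ and $\Phi(J)\le\ln|\IG|$. For $g\in\IG$,
let $\nu_{J,g}$ be the distribution of $(Y_J+g,\,F\cap J)$, and let
$\delta_J(e)=\TV(\nu_{J,0},\nu_{J,1_e})$.

Fix $J$ and $e\notin J$, and condition on $F\cap(J\cup\{e\})$. If $e\in F$, let
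$W=0$. Otherwise, let $W$ be the total variation distance between the conditional
distributions of $Y_J$ and $Y_J+1_e$. Then
\[
\delta_J(e)\le\Pr[e\in F]+\Ex W.
\]
Revealing whether $e\in F$ costs at most $h(\Pr[e\in F])$ in entropy. If
$e\notin F$, passing from $Y_J$ to $Y_{J\cup\{e\}}$ averages two distributions of
equal entropy at distance $W$. By Pinsker's inequality, this gains at least
$W^2/2$. Hence
\[
\Phi(J\cup\{e\})-\Phi(J)\ge\tfrac12\Ex W^2-h(\Pr[e\in F]).
\]
Sum this over the first $t$ edges of a uniformly random ordering of $E$. Each of
these edges is uniform in $E$, so the last term has expectation at most $h(\rho)$.
Thus in some step $\Ex W^2\le2\ell/t+2h(\rho)$, where the expectation includes the
ordering. In that step, $e$ is uniform in $E\setminus J$ given $J$. We can
therefore fix $J$ with $|J|<t$ such that
\[
\frac1m\sum_{e\in E}\delta_J(e)\le\frac tm+\rho+\sqrt{2\ell/t+2h(\rho)}
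=\BO\bigl(L^{-3/2}\sqrt{\ln L}\bigr).
\]

For real numbers $(z_v)_{v\in V}$, applying~\eqref{eq:expansion} to the level sets
gives
\[
\sum_{v,v'\in V}|z_v-z_{v'}|\le2n\sum_{e=vv'\in E}|z_v-z_{v'}|.
\]
We use this for each point mass of the distributions $\nu_{J,\sigma_v}$. If $e$
joins $v$ and $v'$, then $\sigma_v+\sigma_{v'}=(L/2)1_e$, so
$\TV(\nu_{J,\sigma_v},\nu_{J,\sigma_{v'}})\le(L/2)\delta_J(e)$ by the triangle
inequality. Therefore
\[
\Ex_{v,v'}\TV(\nu_{J,0},\nu_{J,\sigma_v+\sigma_{v'}})
\le\frac Ln\sum_{e\in E}\delta_J(e)
=\BO\bigl(\Delta L^{-1/2}\sqrt{\ln L}\bigr)\le\frac18.
\]
So with probability at least $7/8$, the pair $(Y_J+\sigma_v+\sigma_{v'},F\cap J)$
lies in the support of $\nu_{J,0}$. In that case there are $a'\in A$ with
$F(a')\cap J=F(a)\cap J$ and $x'\in\IB^E$ such that
$a'=a+\sigma_v+\sigma_{v'}+\sum_{e\in J\setminus F(a)}(x_e-x'_e)1_e$.
\end{proof}

\subsubsection*{Proving the stepping stone}

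\begin{proof}[Proof of Theorem~\ref{thm:step}]
We reduce all row degrees to at most $n/4$ by at most $(n+1)e^{-\ell}|\IG|$
deletions. The same argument, applied to the transpose of the remaining rectangle,
then handles the columns.

For $J\subseteq E$ with $|J|\le t$, let
\[
Z_J=\{q\in\IG \mid q+\sigma_v\in B+D_J\text{ for more than $n/4$ vertices }v\}.
\]
A row $a$ has degree above $n/4$ exactly if $a+d\in Z_J$ for some $J$ and some
$d\in D_{E\setminus J}$. Let $A^*\subseteq A$ be the set of rows for which this
holds with a vector $d$ that has at most $m/L^3$ nonzero entries.

\emph{The set $A^*$ has density less than $e^{-\ell}$.}
Suppose not. For $a\in A^*$, let $F(a)$ be the union of its set $J$ and the support
of its vector $d$. Then $|F(a)|\le t+m/L^3\le2m/L^3$, and
\begin{equation}\label{eq:witness}
(a+\sigma_v+D_{F(a)})\cap B\ne\emptyset
\end{equation}
for more than $n/4$ vertices $v$. Let $J'$ be the set that Lemma~\ref{lem:move}
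provides for $A^*$. By Markov's inequality, for at least $3/4$ of the pairs
$(a,v)\in A^*\times V$ we have
\begin{equation}\label{eq:moved}
(a+\sigma_v+\sigma_{v'}+D_{J'\setminus F(a)})\cap A^*\ne\emptyset
\quad\text{for more than $n/2$ vertices }v'.
\end{equation}
So some pair $(a,v)$ satisfies both~\eqref{eq:witness} and~\eqref{eq:moved}. Pick
$b=a+\sigma_v-d_0\in B$ with $d_0\in D_{F(a)}$. For each $v'$ in~\eqref{eq:moved},
there is $d_{v'}\in D_{J'\setminus F(a)}$ with
\[
b+d_0+d_{v'}+\sigma_{v'}\in A.
\]
The vectors $d_0$ and $d_{v'}$ have disjoint supports, so their sum lies in $D_E$.
Outside $J'$ the sum equals $d_0$, which does not depend on $v'$. Hence $b$ has
degree above $n/2$, a contradiction. We delete $A^*$.

\emph{The remaining rows.}
For each $J$, form the bipartite graph between $A\setminus A^*$ and $Z_J$ in which
$a$ and $q$ are adjacent if $q\in a+D_{E\setminus J}$. We claim that its matchings
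have fewer than $e^{-\lambda m/2}|\IG|$ edges, where $\lambda=L^{-21}$.

Suppose that a matching has at least this many edges. Replace each edge $(a,a+d)$
by the pairs $(\tilde a,\tilde a+d)$ for all representatives $\tilde a\in\IZ_L^E$
of $a$. This gives a matching of at least $e^{-\lambda m/2}L^m$ pairs, and the two
entries of each pair agree on $J$. So some assignment to $J$ is shared by at least
$e^{-\lambda m/2}L^k\ge e^{-\lambda k}L^k$ of the pairs, where $k=m-|J|\ge m/2$.
Lemma~\ref{lem:close}, applied to the other $k$ coordinates, yields
$a\in A\setminus A^*$ and $d\in D_{E\setminus J}$ with at most $m/L^3$ nonzero
entries and $a+d\in Z_J$. This contradicts the definition of $A^*$.

By K\H{o}nig's theorem, the graph has a vertex cover of size less than
$e^{-\lambda m/2}|\IG|$. We delete the rows in this cover. For each $q\in Z_J$ in
the cover, we delete the at most $n3^t$ columns in $\bigcup_v(q+\sigma_v+D_J)$.
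There are at most $e^{m\,h(t/m)}$ sets $J$, so the number of these deletions is at
most
\[
n\,3^te^{m\,h(t/m)}e^{-\lambda m/2}|\IG|
\le n\exp\Bigl(\BO\bigl(mL^{-22}\ln L\bigr)-\tfrac12mL^{-21}\Bigr)|\IG|
\le ne^{-\ell}|\IG|.
\]

Suppose that a remaining row $a$ still has degree above $n/4$, as witnessed by $J$
and $d$. Then $q=a+d$ lies in $Z_J$ and is adjacent to $a$. As $a$ is not in the
cover for $J$, the point $q$ is. But then all columns that could witness the
degree have been deleted.
\end{proof}

\subsubsection*{Main theorem}

\begin{proof}[Proof of Theorems~\ref{thm:sensor} and~\ref{thm:main}]
Consider a sensor circuit of size $S$ and resolution $r$ that contains $f_N$.
De~Morgan's laws hold in Kleene logic, and the negation of a sensor is a sensor.
So there is an equivalent circuit with at most $2S$ gates and no \texttt{not}
gates. We treat constants as constant sensors. For a node $g$, let $A_g$ be the
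set of rows on which it outputs $1$, and $B_g$ the set of columns on which it
outputs $0$.

If $g$ is a sensor, then by Lemma~\ref{lem:defect} a pair in $A_g\times B_g$ can
have a defect at $v$ only if $g$ reads the block of $v$. So $A_g\times B_g$ has
width at most $1\le n/4$. If $g$ is the \texttt{or} of $g'$ and $g''$, then
$A_g=A_{g'}\cup A_{g''}$ and $B_g=B_{g'}\cap B_{g''}$. For \texttt{and}, union and
intersection are exchanged. In both cases, the rectangles of $g'$ and $g''$ cover
the rectangle of $g$.

We process the gates in topological order, deleting rows and columns globally. We
maintain that the surviving part of each processed rectangle has width at most
$n/4$. The surviving part of the next rectangle then has width at most $n/2$, and
Theorem~\ref{thm:step} restores the invariant. In total, we delete at most
$4S(n+1)e^{-\ell}|\IG|$ rows and columns.

The rectangle of the output is $\IG\times\IG$. Suppose that fewer than
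$\frac34|\IG|$ rows and columns were deleted. Then, for uniform $a\in\IG$ and
$v\in V$, both row $a$ and column $a+\sigma_v$ survive with probability above
$1/4$. So some surviving row has degree above $n/4$ at the output, contrary to the
invariant. Hence
\[
S\ge\frac{3e^{\ell}}{16(n+1)},\qquad\text{where }\ell=\frac{m}{(L_0r)^{25}}.
\]
As $n,m=\Theta(N)$, this proves Theorem~\ref{thm:sensor}. Lemma~\ref{lem:unroll}
gives Theorem~\ref{thm:main}(ii).
\end{proof}

\section{Extension to Converters and Analog Gates}\label{sec:analog}

In this section, $x\in[0,1]^N$ is a vector of analog signals. The task is still to
output $(f_N)_\mfu(\hat x)$ whenever it is stable. With ideal comparators this
would be easy, because rounding each coordinate at $1/2$ gives a resolution of
$\hat x$.

\subsubsection*{Converters}
A \emph{$b$-bit converter} assigns distinct $b$-bit codewords to the levels
$j/(2^b-1)$, for $0\le j<2^b$. On a signal in the closed interval between two
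adjacent levels, it may return either codeword, or their superposition, which has
$\mfu$ wherever they differ.

\begin{corollary}\label{cor:adc}
Suppose that each signal passes through a $b$-bit converter, followed by one
combinational circuit. For any code, solving the task in polynomial size requires
$b\ge(1/25-o(1))\log_2N$. With a Gray code, $b=\log_2N+\BO(1)$ suffices.
\end{corollary}
\begin{proof}
Let the converters always return a superposition. If an output bit is $1$ for one
signal and $0$ for another, then the two intervals share no level. So each output
bit is a sensor of resolution $2^b$, and Theorem~\ref{thm:sensor} applies.

For the upper bound, let $2^b\ge2N+4$. For each signal and each
$i\in\{2,\dots,2N+2\}$, test whether the index of the level is at least $i$. This
takes a hazard-free circuit of size $\BO(2^b)$~\cite{jukna}. With a Gray code,
each signal makes at most one of its tests unstable. So for at least $N+1$ of the
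$2N+1$ values of $i$, the tests form a resolution of $\hat x$. Evaluate $f_N$ for
each $i$ and apply a monotone majority circuit.
\end{proof}

\subsubsection*{Analog gates}
An \emph{analog circuit} has gates that compute arbitrary functions
$\IR^2\to\IR$, each with a positive Lipschitz constant in the maximum norm. Its
\emph{gain} is the largest product of these constants along a path from an input
to the output. It \emph{contains} $f$ if its output is at least $1$ when
$f_\mfu(\hat x)=1$, and at most $0$ when $f_\mfu(\hat x)=0$.

\begin{corollary}\label{cor:analog}
An analog circuit of gain $G$ that contains $f_N$ has at least
$2^{\Omega(N/G^{25})}/(GN)^{\BO(1)}$ gates.
\end{corollary}
\begin{proof}
Let $S$ be the number of gates. Divide the value of each gate by the largest
product of Lipschitz constants along a path from an input to it. Then all gates
are $1$-Lipschitz, and after translation all values lie in $[0,1]$. The outputs in
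the two cases are separated by a gap of $1/G$, so $G\ge1$.

Let $\varepsilon=1/\lceil4G(S+1)\rceil$ and $w_i=(S+1+i)\varepsilon$. Number the
gates $1,\dots,S$ in topological order, and give the inputs number $0$. For a node
$g$ with number $i$ and for $z\in\varepsilon\IZ$, we build a ternary signal
$\langle g,z\rangle$ that is $1$ if $g\ge z$ and $0$ if $g\le z-w_i$. For
$z\notin(0,1]$, a constant does this. For an input, a sensor of resolution
$\lceil1/w_0\rceil=\BO(G)$ does it.

Let $g=\phi(g_1,g_2)$ have number $i$. For each square
$Q=[z_1,z_1+\varepsilon]\times[z_2,z_2+\varepsilon]$ of the $\varepsilon$-grid on
$[0,1]^2$, form
\[
T_Q=\bigwedge_{j=1,2}\bigl(\langle g_j,z_j\rangle\wedge
\neg\langle g_j,z_j+\varepsilon+w_{i-1}\rangle\bigr).
\]
This is $1$ if $(g_1,g_2)\in Q$, and $0$ if $(g_1,g_2)$ has distance at least
$w_{i-1}$ from $Q$. Let $\langle g,z\rangle$ be the \texttt{or} of the $T_Q$ with
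$\max_Q\phi\ge z$. If $g\ge z$, one of these squares contains $(g_1,g_2)$. If
$g\le z-w_i$, all of them have distance at least $w_i-\varepsilon=w_{i-1}$ from
$(g_1,g_2)$. So the signal behaves as required.

As $w_S+\varepsilon<1/G$, one of the signals of the output gate contains $f_N$.
This sensor circuit has size $\BO(S/\varepsilon^3)=\BO(S^4G^3)$, and
Theorem~\ref{thm:sensor} applies.
\end{proof}

\section{Upper Bound for $r$ Rounds}\label{sec:upper}

The construction from~\cite{ffl} can be applied to groups of inputs.

\begin{lemma}\label{lem:upper}
Let $f\colon\IB^N\to\IB$ have a circuit of size $S$, and let $r\ge3$ be odd. Then a
clocked circuit of size $\BO\bigl(r^{\lceil2N/(r-1)\rceil}(S+r)\bigr)$ with
$\BO(rN)$ registers contains $f$ in $r$ rounds.
\end{lemma}
\begin{proof}
Use mask-$0$ input registers and store their readings in simple registers. Split
the inputs into $g=\lceil2N/(r-1)\rceil$ groups of at most $(r-1)/2$. Call a round
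\emph{clean} for a group if no input of the group is read as $\mfu$ in it. For each
group, a majority of the rounds are clean.

For every $(j_1,\dots,j_g)\in\{1,\dots,r\}^g$, evaluate a copy of the circuit in
which group $i$ takes its readings from round $j_i$. If $f_\mfu(x)=b\in\IB$ and each
$j_i$ is clean for group $i$, this copy sees a resolution of $x$ and outputs $b$.
Take the majority over $j_g$, then over $j_{g-1}$, and so on, using monotone
circuits of size $\BO(r^2)$. A monotone majority circuit outputs $b$ whenever most
of its inputs are $b$. By induction, the result is $b$ for every clean prefix
$(j_1,\dots,j_i)$, including the empty one.
\end{proof}

For even $r$, we use the readings of $r-1$ rounds. Corollary~\ref{cor:tradeoff} now
follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:upper}.

\section{Conclusion}\label{sec:conclusion}

Masking registers remove the exponential cost of hazard-freeness, but in general
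only after polynomially many clock cycles. With $N^{o(1)}$ cycles, the parity of
local functions in Theorem~\ref{thm:main} still needs $2^{N^{1-o(1)}}$ gates. By
Corollaries~\ref{cor:adc} and~\ref{cor:analog}, the obstacle is the precision with
which the inputs are measured, whatever device measures them. Fast and small
metastability-containing circuits must therefore exploit the structure of the
function, as in~\cite{transducers}, or a bound on the number of unstable inputs.

The exact trade-off remains open. We do not know whether the exponent $N/r^{25}$
can be raised to $N/r^{1+o(1)}$. This would show that the linear number of rounds
in~\cite{ffl} is nearly optimal.

\end{document}
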